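\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ind}{\mathbf 1}

\title{A pathwise classification of the fixed points of branching processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all the solutions of the extinction equation $\bm s=\bm G(\bm s)$ of a Galton--Watson process with countably many types. Under one second-moment condition, and with no assumption on the structure of the type set, the solutions correspond bijectively to pairs made of a set of paths and a measure on paths which solves a linear equation. The admissible pairs depend only on the first two moments of the progeny distributions. When the types form a Gromov hyperbolic graph and the mean progeny matrix is uniformly elliptic with norm less than one, we show that these pairs live on the boundary of the graph. Every solution is then the Laplace transform of a sum of square-integrable martingale limits, and the global survival probability is comparable to the capacity of the boundary.

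\medskip\noindent\emph{Keywords:} multitype branching process, extinction probability, fixed point, capacity, boundary trace

\noindent\emph{MSC:} 60J80, 60J50, 31C20
\end{abstract}

\section{Introduction}

In a multitype Galton--Watson branching process (MGWBP), individuals reproduce independently according to a law which depends on their type. The long-term behaviour of the population is encoded in the equation
\begin{equation}\label{fp}
\bm s=\bm G(\bm s),\qquad \bm s\in[0,1]^{\cS},
\end{equation}
where $\cS$ is the type set and $\bm G$ is the progeny generating function. If $\cS$ is finite and the process is irreducible and non-singular, the only solutions are $\bm 1$ and the extinction probability vector $\bm q$.

With infinitely many types there can be many more. The global extinction probability $\bm q$ is still the smallest solution. The partial extinction probability $\tilde{\bm q}$ also solves \eqref{fp}, as does the probability $\bm q(U)$ of extinction in any set of types $U$. Other solutions are not extinction probabilities at all. Braunsteins, Decrouez and Hautphenne \cite{BDH} meet one of these as the limit of their finite-type approximations of $\bm q$. What, then, are the solutions of \eqref{fp}?

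The question goes back to Moyal \cite{Moy}. Spataru \cite{Spa} asserted that an irreducible process has at most two solutions. Bertacchi and Zucca disproved this \cite{BZ14}, and later found uncountably many extinction probability vectors for a branching random walk on a regular tree \cite{BZ20}; see also \cite{BBHZ}. Braunsteins and Hautphenne obtained a continuum of solutions for lower Hessenberg processes \cite{BH19}, and studied strips in \cite{BH20}. Criteria for the existence and uniqueness of non-trivial solutions, mainly for branching diffusions, appear in \cite{MT,RT}. Complete descriptions are available in translation invariant models, namely the smoothing transform \cite{ABM,AM} and, very recently, the Fisher--KPP equation \cite{GWZ}. To our knowledge, none has been published for general MGWBPs, or even for the regular tree.

Our approach is to record the sequence of types along each infinite line of descent. This gives a random compact set $\cR$ of paths in $\cS$, on which we use two tools. The first is a capacity, computed from the first two moments, which measures the chance that $\cR$ meets a given set. The second attaches to a measure $\Pi$ on paths a random variable $Y^\Pi$, built from martingale limits. Our main result (Theorem~\ref{main}) states that the solutions of \eqref{fp} are exactly the vectors
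\begin{equation}\label{formula}
s_x=\E_x\big[\exp(-Y^\Pi);\ \cR\cap\Gamma=\emptyset\big],\qquad x\in\cS.
\end{equation}
Here $\Gamma$ is a shift-invariant set of paths, $\Pi$ solves a \emph{linear} equation, and both satisfy regularity conditions expressed through the capacity. The pair $(\Gamma,\Pi)$ is unique, and we call it the \emph{trace} of $\bm s$. Neither irreducibility nor the dichotomy property is required. One consequence is that the whole ordered set of solutions is determined by the first two moments.

Like Martin's representation of harmonic functions, Theorem~\ref{main} leaves the task of identifying the traces in a given model. We carry this out when $\cS$ is a hyperbolic graph, such as a tree, a strip or a hyperbolic lattice, and the mean progeny matrix $M$ has norm less than one (Theorem~\ref{hyp}). The progeny distributions may vary from type to type. The traces are then a set and a measure on the Gromov boundary, and $\bm q\ne\bm 1$ if and only if $Mh=h$ has a positive solution with $\sum_nM^n(h^2)<\infty$.

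The model for these results is the theory of $\Delta u=u^2$ in a smooth domain. Le Gall \cite{LG} proved a formula of the shape \eqref{formula} in the plane. Dynkin and Kuznetsov \cite{DK} introduced the fine trace, whose singular set is defined, like ours, by the divergence of an additive functional along paths. Mselati \cite{Mse} showed that every solution is determined by its fine trace, and Dynkin \cite{Dyn} and Marcus \cite{Mar} treated other exponents. Theorem~\ref{hyp} is a counterpart of Mselati's theorem in which the boundary has no smoothness and the coefficients have no regularity. From \cite{Mar,AnM} we take the idea of applying Ancona's theory to the linear operator for which a given solution is harmonic. Section~\ref{sec:mart} adapts Lyons' capacity estimate \cite{Lyo}, Kahane's action of martingales on measures \cite{Kah} and the size-biasing method of \cite{LPP}. The passage from a fixed point to a random measure on lines of descent follows \cite{ABM,AM}.

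Section~\ref{sec:prel} fixes the notation and the moment assumption. Section~\ref{sec:mart} constructs the capacity and the variables $Y^\Pi$. The classification is proved in Section~\ref{sec:class}, hyperbolic type sets are treated in Section~\ref{sec:hyp}, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}

Let $\cS$ be countable. Under $\Pb_x$ the population starts from one individual of type $x$, and every individual has finitely many children. An individual $v$ has generation $|v|$ and type $X_v$, and $\cF_n$ records the family tree up to generation $n$. All probability spaces are completed. Let $Z_y$ be the number of individuals of type $y$ in the first generation, let $|Z|=\sum_yZ_y$, and put
\[
G_x(\bm s)=\E_x\prod_{|v|=1}s_{X_v},\qquad M_{xy}=\E_xZ_y,\qquad A_{x,yz}=\E_x[Z_y(Z_z-\delta_{yz})].
\]
The following is assumed throughout. It says that a fixed proportion of the pairs of siblings are born in litters of bounded size.

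\begin{assumption}\label{A1}
There is $K\ge1$ such that, with the convention $0/0=0$,
\[
A_{x,yz}\le K\,\E_x\big[Z_y(Z_z-\delta_{yz})/|Z|^2\big]\qquad\text{for all }x,y,z\in\cS.
\]
\end{assumption}

Summation gives $\E_x[|Z|(|Z|-1)]\le K$ and $\sum_zA_{x,yz}\le KM_{xy}$. By Jensen's inequality, Assumption~\ref{A1} holds whenever $\E_x[Z_y(Z_z-\delta_{yz})|Z|]\le CA_{x,yz}$. This covers all processes with bounded litters, and independent Poisson numbers of children with bounded total mean. It also holds if the children choose i.i.d.\ types independently of the litter size, $\sup_x\E_x|Z|^2<\infty$ and $\inf_x\Pb_x(|Z|\ge2)>0$.

When $M_{xy}>0$, let $\hat\Pb_{xy}$ be the law of the tree with a distinguished child $v$ of type $y$, defined by $\hat\E_{xy}f=M_{xy}^{-1}\E_x\sum_{|v|=1,X_v=y}f(v)$. For $w\in[0,1]^\cS$ put
\[
\ell_w(x,y)=M_{xy}^{-1}\sum_zA_{x,yz}w_z\le K .
\]
With $v'$ running over the siblings of $v$, we then have
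\begin{equation}\label{palm}
\hat\E_{xy}\sum_{v'}w_{X_{v'}}=\ell_w(x,y),\qquad
\hat\E_{xy}\Big[|Z|^{-2}\sum_{v'}w_{X_{v'}}\Big]\ge\frac{\ell_w(x,y)}K .
\end{equation}

For a measurable function $W$ of the tree with values in $[0,\infty]$, let $W_v$ be the same function of the subtree rooted at $v$. We call $W$ \emph{additive} if $W=\sum_{|v|=1}W_v$ a.s.\ under every $\Pb_x$. If $\bm s$ solves \eqref{fp}, then $\prod_{|v|=n}s_{X_v}$ is a bounded martingale, so
\begin{equation}\label{W}
W=\lim_{n\to\infty}\sum_{|v|=n}-\log s_{X_v}
\end{equation}
exists, is additive, and satisfies $s_x=\E_xe^{-W}$. Conversely, if $W$ is additive, then $s_x=\E_xe^{-W}$ solves \eqref{fp}, and \eqref{W} holds because $\E_x[e^{-W}\mid\cF_n]=\prod_{|v|=n}s_{X_v}$. Solutions thus correspond to additive functionals, and $\bm s\ge\bm s'$ if and only if $W\le W'$ a.s.

A \emph{path} is a sequence of types in which consecutive terms $x,y$ satisfy $M_{xy}>0$. Let $\cP$ be the Polish space of infinite paths $\gamma=(\gamma_n)_{n\ge0}$, let $\cP_x=\{\gamma_0=x\}$, and write $\gamma|n=(\gamma_0,\dots,\gamma_n)$. A finite path $p=(p_0,\dots,p_n)$ has length $|p|=n$, endpoint $\bar p=p_n$, weight $M(p)=\prod_{j<n}M_{p_jp_{j+1}}$ and cylinder $[p]\subseteq\cP$. Juxtaposition denotes concatenation. A set $\Gamma\subseteq\cP$ is \emph{invariant} if $\gamma\in\Gamma$ is equivalent to $(\gamma_{n+1})_{n\ge0}\in\Gamma$.

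The types along the ancestral line of $v$ form a path $p_v$. Infinite lines of descent $\zeta=(\zeta_n)$ from the root are called \emph{rays}. They form a compact space $\partial T$, and $\partial T_v$ is the set of rays through $v$. The map $\pi:\partial T\to\cP$ which reads the types along a ray is continuous. We set $\cR=\pi(\partial T)$, so that global extinction is the event $\{\cR=\emptyset\}$.

We need two facts about a random compact set $\cC$ and a Borel set $B$ in a Polish space.
\begin{itemize}
\item[(F1)] $\Pb(\cC\cap B\ne\emptyset)$ is the supremum of $\Pb(\cC\cap F\ne\emptyset)$ over compact $F\subseteq B$.
\item[(F2)] If $\cC\subseteq B$ a.s., then for each $\varepsilon>0$ some compact $F\subseteq B$ satisfies $\Pb(\cC\subseteq F)>1-\varepsilon$.
\end{itemize}
The first is Choquet's capacitability theorem. For the second, the compact subsets of $B$ form a coanalytic, hence universally measurable, family for the Hausdorff metric. By inner regularity it has a compact subfamily of probability greater than $1-\varepsilon$, and the union of this subfamily is compact.

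\section{Pathwise construction of martingales from measures on paths}\label{sec:mart}

Let $\nu$ be a finite measure on $\cP_x$, of mass $|\nu|$, and put $\nu^\circ(p)=\nu([p])/M(p)$. Since $\nu^\circ(p)=\sum_yM_{\bar py}\nu^\circ(py)$, the sums
\[
Y_n^\nu=\sum_{|v|=n}\nu^\circ(p_v)
\]
form a non-negative $\Pb_x$-martingale, with limit $Y^\nu$. Restricting the sum to the descendants of $v$ gives a limit $\hat\nu(\partial T_v)$. These limits are additive over children, so they define a measure $\hat\nu$ on $\partial T$ of mass $Y^\nu$. Fatou's lemma gives $\E_x\hat\nu(\pi^{-1}[p])\le\nu([p])$. Therefore, if $\E_xY^\nu=|\nu|$, then
\begin{equation}\label{mean}
\E_x\hat\nu(\pi^{-1}B)=\nu(B)\quad\text{for all Borel }B\subseteq\cP_x .
\end{equation}

The \emph{energy} of $\nu$ is $I(\nu)=\sup_n\E_x(Y_n^\nu)^2$. Sorting pairs of individuals by their last common ancestor, we get
\begin{equation}\label{energy}
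I(\nu)=\sup_n\Big\{\sum_{|p|=n}M(p)\nu^\circ(p)^2+\sum_{|p|<n}M(p)\sum_{y,z}A_{\bar p,yz}\,\nu^\circ(py)\nu^\circ(pz)\Big\}.
\end{equation}

\begin{definition}\label{defcap}
For a Borel set $B\subseteq\cP$, let $\Capa_x(B)$ be the supremum of $1/I(\nu)$ over probability measures on $B\cap\cP_x$, with $\sup\emptyset=0$. The set $B$ is \emph{polar} if $\Capa_x(B)=0$ for all $x$. It is \emph{quasi-closed} if, for all $x$ and $\varepsilon>0$, some compact $F\subseteq B$ has $\Capa_x(B\setminus F)<\varepsilon$. A measure is \emph{diffuse} if it vanishes on polar sets.
\end{definition}

By \eqref{energy}, these notions involve only $M$ and $A$. The energy is monotone in $\nu$, so measures of finite energy are diffuse. The next lemma turns a solution of the nonlinear equation into such a measure.

\begin{lemma}\label{flow}
Let $w$ be a $[0,1]$-valued function of the finite paths from $x$ such that $w(p)=1-G_{\bar p}(\bm1-w(p\,\cdot))$, where $w(p\,\cdot)=(w(py))_y$. There are numbers $a(p,y)$, depending only on $\bar p$, $y$ and $w(p\,\cdot)$, such that
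\begin{equation}\label{a}
w(p)=\sum_yM_{\bar py}\,a(p,y)\,w(py),\qquad \frac1{1+\ell}\le a(p,y)\le1-\frac\ell K,
\end{equation}
where $\ell=\ell_{w(p\,\cdot)}(\bar p,y)$. Let $\rho(p)$ be the product of these numbers along $p$. Then $\nu^\circ=\rho w$ defines a measure $\nu$ on $\cP_x$ with $|\nu|=w(x)$ and $I(\nu)\le Kw(x)$.
\end{lemma}

\begin{proof}
Take a parent of type $\bar p$ and mark its children independently, a child of type $z$ with probability $w(pz)$. Let $N_v$ be the number of marked siblings of $v$. Some child is marked with probability $w(p)$, and the indicator of this event equals $\sum_v\ind\{v\text{ is marked}\}/(1+N_v)$. This gives the identity in \eqref{a}, with $a(p,y)=\hat\E_{\bar py}(1+N_v)^{-1}$. The lower bound follows from Jensen's inequality and \eqref{palm}. The upper bound follows from $N_v/(1+N_v)\ge N_v|Z|^{-2}$ and \eqref{palm}.

The identity shows that the values $\nu([p])=M(p)\rho(p)w(p)$ are consistent. The first sum in \eqref{energy} is at most $\int\rho(\gamma|n)\,d\nu$. Since $\nu^\circ(pz)\le\rho(p)w(pz)$, the second is at most
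\[
\sum_{|p|<n}\sum_y\nu([py])\rho(p)\,\ell\le K\sum_{|p|<n}\sum_y\nu([py])\big(\rho(p)-\rho(py)\big)=K\int\big(1-\rho(\gamma|n)\big)\,d\nu .
\]
Hence $I(\nu)\le K|\nu|$.
\end{proof}

\begin{lemma}\label{cap}
For every Borel set $B\subseteq\cP$,
\[
\Capa_x(B)\le\Pb_x(\cR\cap B\ne\emptyset)\le K\Capa_x(B).
\]
Moreover, $B$ is quasi-closed if and only if $\cR\cap B$ is a.s.\ closed under every $\Pb_x$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $B\cap\cP_x$ of finite energy. Then \eqref{mean} holds, so $Y^\nu>0$ a.s.\ implies $\cR\cap B\ne\emptyset$. By Cauchy--Schwarz, $\Pb_x(Y^\nu>0)\ge1/I(\nu)$.

For the upper bound, (F1) allows us to take $B$ compact. Let $w(p)$ be the probability that an individual $v$ with $p_v=p$ lies on a ray whose path is in $B$. Lemma~\ref{flow} applies to $w$. The measure it provides is carried by $B$, because $w(p)=0$ when $[p]\cap B=\emptyset$. Thus $\Capa_x(B)\ge w(x)/K$.

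If $B$ is quasi-closed, then with probability arbitrarily close to one $\cR\cap B=\cR\cap F$ for a compact set $F$. The converse is (F2) with $\cC=\cR\cap B$.
\end{proof}

\begin{lemma}\label{nondeg}
If $\nu$ is finite and diffuse, then $\E_xY^\nu=|\nu|$.
\end{lemma}

\begin{proof}
For $\gamma\in\cP_x$, let $\mathbf Q_\gamma$ be the law of the tree grown around a spine. The $n$th individual of the spine has a litter, with the next individual distinguished, drawn from $\hat\Pb_{\gamma_n\gamma_{n+1}}$. All other individuals reproduce as usual. For a finite measure $\theta$ on $\cP_x$, the measure $\mathbf Q_\theta=\int\mathbf Q_\gamma\,\theta(d\gamma)$ has density $Y_n^\theta$ with respect to $\Pb_x$ on $\cF_n$. Its Lebesgue decomposition is therefore
\[
\mathbf Q_\theta(\,\cdot\,)=\E_x[Y^\theta;\,\cdot\,]+\mathbf Q_\theta\big(\,\cdot\cap\{\textstyle\sup_nY_n^\theta=\infty\}\big).
\]
Let $B=\{\gamma:\mathbf Q_\gamma(\sup_nY_n^\nu=\infty)>0\}$. If $B$ carried a probability measure $\theta$ of finite energy, we would have $\mathbf Q_\theta\ll\Pb_x$. This is impossible because $\sup_nY_n^\nu<\infty$ $\Pb_x$-a.s. So $B$ is polar and $\nu(B)=0$. The decomposition with $\theta=\nu$ concludes the proof.
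\end{proof}

If a finite measure $\nu$ is a countable sum $\sum_j\nu_j$, then $\hat\nu=\sum_j\hat\nu_j$ a.s., since the expected mass of the remainder tends to zero. We may therefore define $\hat\Pi$, and its mass $Y^\Pi$, for any $\sigma$-finite diffuse measure $\Pi$ on $\cP$: under $\Pb_x$, split $\cP_x$ into sets of finite measure and add the contributions. By Lemma~\ref{nondeg}, \eqref{mean} holds for $\Pi$ and for its restrictions. In particular,
\begin{equation}\label{restr}
Y^{\Pi|_B}=\hat\Pi(\pi^{-1}B)\quad\text{a.s.}
\end{equation}

\section{Classification of the solutions of $\bm s=\bm G(\bm s)$}\label{sec:class}

We call a measure $\Pi$ on $\cP$ \emph{conformal} if
\begin{equation}\label{conf}
\Pi(xB)=M_{xy}\,\Pi(B)\qquad\text{whenever $M_{xy}>0$ and $B\subseteq\cP_y$ is Borel.}
\end{equation}
If $\Pi$ is also $\sigma$-finite and diffuse, then $\hat\Pi(\partial T_v)=(Y^\Pi)_v$, so $Y^\Pi$ is additive. A function $h:\cS\to[0,\infty)$ is \emph{harmonic} if $Mh=h$. The conformal measures which are finite on every $\cP_x$ are exactly those given by $\Pi^h([p])=M(p)h(\bar p)$ with $h$ harmonic. The corresponding martingale is $\sum_{|v|=n}h(X_v)$, and we denote its limit by $Y^h$.

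\subsection{A motivating example}

Harmonic functions do not account for all solutions, even in the simplest models.

\medskip\noindent\textbf{Example 1.} Let $\cS=\mathbb Z$. Each individual has two children, which independently step right with probability $\alpha$ and left otherwise, where $16\alpha(1-\alpha)=1$. The harmonic functions are the multiples of $h(x)=(4\alpha)^{-x}$, and $Y^h=0$ by Biggins' theorem \cite{Big}. However, the derivative martingale $-\sum_{|v|=n}h(X_v)\log h(X_v)$ has a positive finite limit of infinite mean \cite{BK}. This limit is additive, so it yields a continuum of solutions. To capture them we must allow $\Pi(\cP_x)=\infty$.

\subsection{The trace of a solution}

The appropriate finiteness condition is modelled on the smooth measures of Dirichlet form theory \cite{FOT}.

\begin{definition}\label{deftrace}
A measure $\Pi$ is \emph{smooth off} a Borel set $\Gamma$ if
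\begin{itemize}
\item[(i)] $\Pi$ is $\sigma$-finite and diffuse, and $\Pi(\Gamma)=0$;
\item[(ii)] for all $x$, all compact $F\subseteq\cP_x\setminus\Gamma$ and all $\varepsilon>0$, some Borel set $B\subseteq F$ has $\Pi(B)<\infty$ and $\Capa_x(F\setminus B)<\varepsilon$.
\end{itemize}
A \emph{trace} is a pair $(\Gamma,\Pi)$, where $\Gamma$ is invariant and quasi-closed, and $\Pi$ is conformal and smooth off $\Gamma$. Two traces are identified if their measures agree and their sets differ by a polar set.
\end{definition}

Fix a solution $\bm s$, with additive functional $W$, and put $u=\bm1-\bm s$. Call a ray $\zeta$ \emph{singular} if $W_{\zeta_n}=\infty$ for all $n$, and \emph{regular} otherwise. The singular rays form a closed set. By additivity, $W_v=\infty$ if and only if a singular ray passes through $v$. There is a unique measure $\cW$ on $\partial T$, carried by the regular rays, such that $\cW(\partial T_v)=W_v$ whenever $W_v<\infty$.

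For a finite or infinite path, let $L$ be the sum of $\ell_u$ over its steps. We define
\begin{equation}\label{trace}
\Gamma_{\bm s}=\Big\{\gamma:L(\gamma)=\infty\ \text{ or }\ \liminf_ns_{\gamma_n}=0\Big\},\qquad
\Pi_{\bm s}(B)=\E_x\cW(\pi^{-1}B)\quad(B\subseteq\cP_x).
\end{equation}
The set $\Gamma_{\bm s}$ is invariant, and its complement is the increasing union of the sets
\[
B_k=\{\gamma:L(\gamma)\le k\text{ and }s_{\gamma_n}\ge1/k\text{ for all }n\ge k\},\qquad k\ge1 .
\]
The next two lemmas show that, simultaneously for all rays, singularity can be read from the types alone.

\begin{lemma}\label{reg1}
Almost surely, for every $v$ with $W_v<\infty$ there is $k$ such that $\pi(\partial T_v)\subseteq B_k$.
\end{lemma}

\begin{proof}
By the branching property it suffices to treat the root. On $\{W<\infty\}$, \eqref{W} gives $s_{X_v}\ge e^{-W-1}$ for all $v$ in all late generations. It remains to bound $L$ on $\cR$.

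Fix $k$ and $n$. Call an individual \emph{good} if it is an ancestor of, or equal to, some $v$ with $|v|=n$ and $L(p_v)>k$. Let $D_n$ be the event that the root is good. Let $N_w$ be the number of good siblings of $w$, and $V_w$ the sum of $W_{w'}$ over all siblings $w'$ of $w$. On $D_n$, a walk from the root which always moves to a uniformly chosen good child reaches generation $n$. Hence
\[
\ind_{D_n}=\sum_{|v|=n,\ L(p_v)>k}\ \prod_{w}\frac1{1+N_w},
\]
where $w$ runs over the ancestral line of $v$ in generations $1,\dots,n$. For each such $v$ we have $W\ge\sum_wV_w$. The branching property now gives
\[
\Pb_x(D_n)=\sum_pM(p)\prod_{j=1}^na_j(p),\qquad \E_x[e^{-W};D_n]\le\sum_pM(p)\prod_{j=1}^nb_j(p).
\]
The sums are over paths from $x$ with $|p|=n$ and $L(p)>k$. The factors $a_j$ and $b_j$ are the $\hat\Pb_{p_{j-1}p_j}$-expectations of $1/(1+N)$ and $e^{-V}/(1+N)$ respectively, the parent having ancestral path $(p_0,\dots,p_{j-1})$.

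We have $1+N\le|Z|$ and $1-e^{-V}\ge|Z|^{-1}\sum_{w'}(1-e^{-W_{w'}})$. Given the litter, $1-e^{-W_{w'}}$ has mean $u_{X_{w'}}$. So \eqref{palm} yields $a_j-b_j\ge\ell_u(p_{j-1},p_j)/K$. As $a_j\le1$, it follows that $b_j\le a_j\exp(-\ell_u(p_{j-1},p_j)/K)$, and therefore $\E_x[e^{-W};D_n]\le e^{-k/K}$.

If $\sup_\cR L>k$, then $D_n$ occurs for all large $n$. By Fatou's lemma, $\E_x[e^{-W};\sup_\cR L>k]\le e^{-k/K}$. We conclude by letting $k\to\infty$.
\end{proof}

\begin{lemma}\label{reg2}
Almost surely, every ray in $\pi^{-1}B_k$ is regular. Moreover, $\Pi_{\bm s}(B_k\cap\cP_x)<\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{flow} to $w(p)=u_{\bar p}$, and let $\nu$ be the resulting measure. Since $\rho\ge e^{-L}$,
\[
U_n:=\sum_{|v|=n}u_{X_v}\ind\{L(p_v)\le k\}\le e^kY_n^\nu .
\]
Thus $\sup_nU_n<\infty$ a.s.\ and $\E_xU_n\le e^k$.

Put $\tau=\log2k$, and let $D$ be the event that some $\zeta\in\pi^{-1}B_k$ has $W_{\zeta_n}>\tau$ for all $n$. Let $n\ge k$. On $D$, we have $W_v>\tau$ for some $v$ such that $|v|=n$, $L(p_v)\le k$ and $s_{X_v}\ge1/k$. For $v$ with these three properties let $t_v=\Pb_x(W_v>\tau\mid\cF_n)$. From $s_{X_v}\le1-t_v+t_ve^{-\tau}$ we obtain $1-t_v\ge1/(2k)$ and $t_v\le2u_{X_v}$. Using $-\log(1-t)\le t/(1-t)$,
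\[
\Pb_x(D^c\mid\cF_n)\ge\prod_v(1-t_v)\ge\exp(-4kU_n).
\]
The right-hand side is a.s.\ bounded away from zero, so $\Pb_x(D)=0$ by L\'evy's zero--one law.

As $W_{\zeta_n}$ is non-increasing in $n$, every $\zeta\in\pi^{-1}B_k$ has $W_{\zeta_n}\le\tau$ for all large $n$. Such a ray is regular. Since $t\le(1+\tau)(1-e^{-t})$ for $t\in[0,\tau]$, we also get
\[
\cW(\pi^{-1}B_k)\le(1+\tau)\liminf_n\sum_{|v|=n}(1-e^{-W_v})\ind\{L(p_v)\le k\}.
\]
The sum has the same mean as $U_n$, so $\Pi_{\bm s}(B_k\cap\cP_x)\le(1+\tau)e^k$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{main}
Under Assumption~\ref{A1}, the map $\bm s\mapsto(\Gamma_{\bm s},\Pi_{\bm s})$ is a bijection from the solutions of $\bm s=\bm G(\bm s)$ in $[0,1]^\cS$ onto the traces. Its inverse is given by
\[
s_x=\E_x\big[\exp(-Y^\Pi);\ \cR\cap\Gamma=\emptyset\big].
\]
If $\bm s$ and $\bm s'$ have traces $(\Gamma,\Pi)$ and $(\Gamma',\Pi')$, then $\bm s\ge\bm s'$ if and only if $\Gamma\setminus\Gamma'$ is polar and $\Pi\le\Pi'$ outside $\Gamma'$.
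\end{theorem}

\begin{proof}
\textbf{The pair $(\Gamma_{\bm s},\Pi_{\bm s})$ is a trace.} By Lemmas~\ref{reg1} and~\ref{reg2}, the set of singular rays is a.s.\ equal to $\pi^{-1}\Gamma_{\bm s}$. Hence $\cR\cap\Gamma_{\bm s}$ is compact, and $\Gamma_{\bm s}$ is quasi-closed by Lemma~\ref{cap}. The measure $\Pi_{\bm s}$ vanishes on $\Gamma_{\bm s}$. It is conformal by the branching property, diffuse by Lemma~\ref{cap}, and $\sigma$-finite by Lemma~\ref{reg2}. A compact set of regular rays is covered by finitely many sets $\partial T_v$ with $W_v<\infty$. So, by Lemma~\ref{reg1}, almost surely
\begin{equation}\label{nest}
\text{every compact subset of $\cR\setminus\Gamma_{\bm s}$ is contained in some $B_k$.}
\end{equation}
For compact $F\subseteq\cP_x\setminus\Gamma_{\bm s}$, this gives $\Capa_x(F\setminus B_k)\le\Pb_x(\cR\cap F\not\subseteq B_k)\to0$. Thus $\Pi_{\bm s}$ is smooth off $\Gamma_{\bm s}$.

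\textbf{The trace determines $\bm s$.} Let $B\subseteq\cP_x$ have $\Pi_{\bm s}(B)<\infty$. By the branching property and \eqref{conf},
\[
\E_x[\cW(\pi^{-1}B)\mid\cF_n]=\sum_{|v|=n}\frac{\Pi_{\bm s}(B\cap[p_v])}{M(p_v)}=Y_n^{\Pi_{\bm s}|_B}.
\]
Since $\cW$ is a function of the tree, letting $n\to\infty$ gives $\cW(\pi^{-1}B)=Y^{\Pi_{\bm s}|_B}$. Summing over a partition of $\cP_x$, we find $\cW(\partial T)=Y^{\Pi_{\bm s}}$. Now $W=\infty$ if there is a singular ray, and $W=\cW(\partial T)$ otherwise. This proves the formula for $s_x=\E_xe^{-W}$.

\textbf{Every trace occurs.} Given a trace $(\Gamma,\Pi)$, let $W=\infty$ if $\cR\cap\Gamma\ne\emptyset$ and $W=Y^\Pi$ otherwise. Since $\Gamma$ is invariant and $\Pi$ is conformal, $W$ is additive. It is therefore the functional \eqref{W} of a solution $\bm s$. We must show that $\bm s$ has trace $(\Gamma,\Pi)$.

We first check that $Y^\Pi<\infty$ a.s.\ on $\{\cR\cap\Gamma=\emptyset\}$. Let $\cC=\cR$ on this event and $\cC=\emptyset$ otherwise. By (F2), some compact $F\subseteq\cP_x\setminus\Gamma$ contains $\cC$ with probability at least $1-\varepsilon$. Choose $B\subseteq F$ as in Definition~\ref{deftrace}(ii). By Lemma~\ref{cap}, $\Pb_x(\cC\subseteq B)\ge1-(1+K)\varepsilon$. If $\cR\subseteq B$, then $Y^\Pi=\hat\Pi(\pi^{-1}B)$, and the latter variable has finite mean $\Pi(B)$. As $\varepsilon$ is arbitrary, the claim follows.

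Consequently $W_v=\infty$ if and only if $\partial T_v$ meets $\pi^{-1}\Gamma$. The set $\pi^{-1}\Gamma$ is a.s.\ closed, so it is the set of singular rays, which is also $\pi^{-1}\Gamma_{\bm s}$. By Lemma~\ref{cap}, $\Gamma$ and $\Gamma_{\bm s}$ differ by a polar set. The measures $\hat\Pi$ and $\cW$ both vanish on the singular rays, and they give the same mass to $\partial T_v$ whenever $W_v<\infty$. So they coincide, and \eqref{mean} gives $\Pi=\Pi_{\bm s}$.

\textbf{The order.} If $W\le W'$, then rays singular for $W$ are singular for $W'$, and $\cW\le\cW'$ outside $\pi^{-1}\Gamma'$. This gives the stated conditions. The converse follows from the formula for $s_x$ and \eqref{restr}.
\end{proof}

The trace of $\bm1$ is $(\emptyset,0)$, and that of $\bm q$ is $(\cP,0)$. More generally, traces single out the solutions which are probabilities of extinction events.

\begin{corollary}
A solution has $\Pi_{\bm s}=0$ if and only if $s_x=\Pb_x(\cR\cap B=\emptyset)$ for all $x$ and some invariant Borel set $B$. This is the case for $\tilde{\bm q}$, and for the probability $\bm q(U)$ that only finitely many individuals have their type in $U\subseteq\cS$.
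\end{corollary}

\begin{proof}
If $\Pi_{\bm s}=0$, take $B=\Gamma_{\bm s}$. Conversely, each of the vectors mentioned comes from an additive functional with values in $\{0,\infty\}$, for which $\cW=0$.
\end{proof}

\begin{corollary}
Suppose two processes satisfy Assumption~\ref{A1}, have the same mean progeny matrix, and have second moments with $C^{-1}A\le A'\le CA$. Then their sets of solutions are isomorphic as ordered sets.
\end{corollary}

\begin{proof}
Their energies \eqref{energy} are comparable, so they have the same traces.
\end{proof}

\section{Hyperbolic type sets and conditions for $\bm q\ne\bm1$}\label{sec:hyp}

In this section we add the following hypothesis.

\begin{assumption}\label{A2}
$\cS$ is the vertex set of an infinite connected Gromov hyperbolic graph of bounded degree, with distance $d$ and boundary $\partial\cS$. There are $R,\varepsilon_0>0$ such that $M_{xy}=0$ if $d(x,y)>R$, $M_{xy}\ge\varepsilon_0$ if $d(x,y)=1$, and $\sum_zA_{x,yz}\ge\varepsilon_0M_{xy}$ for all $x,y$. The norm of $M$ on $\ell^2(\cS)$ satisfies $\|M\|<1$.
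\end{assumption}

For symmetric $M$, the norm $\|M\|$ is the convergence norm, and $\tilde{\bm q}=\bm1$ exactly when it is at most one (see \cite[Section 2]{BDH}). In that case we cover the whole regime of partial extinction except its endpoint.

Fix a base point $o$. Below, $c,C>0$ and the constants implied by $\asymp$ depend only on the data in Assumptions~\ref{A1} and~\ref{A2}, and not on $o$. Let $g=\sum_{n\ge0}M^n$. Since $M^n(x,y)\le\|M\|^n$,
\begin{equation}\label{decay}
g(x,y)\le Ce^{-cd(x,y)},\qquad\sum_{y:\,d(x,y)=j}g(x,y)g(y,x)\le\sum_{n\ge2j/R}(n+1)M^n(x,x)\le Ce^{-cj}.
\end{equation}

Let $N$ be any matrix with $M/(1+K)\le N\le M$, and let $g_N$ be its Green function. Non-negative solutions of $Nh=h$ satisfy the Harnack inequality $h(x)\asymp h(y)$ for $d(x,y)\le R$. We use Ancona's theorem \cite{Anc} in the following form; see also \cite[Section 27]{Woe}, which applies after a Doob transform.
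\begin{itemize}
\item[(H1)] If $z$ is within distance $r$ of a geodesic from $x$ to $y$, then $g_N(x,y)\asymp g_N(x,z)g_N(z,y)$, with constants that may also depend on $r$.
\item[(H2)] The Martin boundary of $N$ is $\partial\cS$, and all its points are minimal. Thus the limits $\kappa^N_\xi(x)=\lim_{y\to\xi}g_N(x,y)/g_N(o,y)$ exist, and each non-negative solution of $Nh=h$ equals $\int\kappa^N_\xi\,\mu(d\xi)$ for a unique finite measure $\mu$ on $\partial\cS$.
\end{itemize}
Write $\kappa_\xi=\kappa_\xi^M$ and $\Pi^\xi=\Pi^{\kappa_\xi}$, and let $\beta(\gamma)\in\partial\cS$ be the limit of $\gamma$ when it exists. By minimality, $\Pi^\xi$ is carried by $\beta^{-1}\{\xi\}$, and every function which is $\Pi^\xi$-a.e.\ invariant under the shift is $\Pi^\xi$-a.e.\ constant. For a measure $\mu$ on $\partial\cS$ put
\[
h_\mu=\int\kappa_\xi\,\mu(d\xi),\qquad\Pi^\mu=\int\Pi^\xi\,\mu(d\xi),\qquad J(\mu)=\sum_xg(o,x)h_\mu(x)^2,
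\]
and write $Y^\mu$ for $Y^{\Pi^\mu}$. For Borel $E\subseteq\partial\cS$, let $\capa(E)$ be the supremum of $1/J(\mu)$ over probability measures on $E$. By \eqref{energy} and the Harnack inequality,
\begin{equation}\label{IJ}
I(\Pi^h|_{\cP_x})\le C\sum_yg(x,y)h(y)^2\qquad\text{for harmonic }h .
\end{equation}
By irreducibility, the finiteness of this sum does not depend on $x$. So $(\emptyset,\Pi^\mu)$ is a trace whenever $J(\mu)<\infty$.

The expected number of individuals of generation $n$ within distance $\eta n$ of the initial type is at most $C^{\eta n+1}\|M\|^n$, which is summable for small $\eta$. Hence, almost surely, all rays escape at a linear rate, uniformly. Their $n$th steps are then exponentially small in a visual metric on $\cS\cup\partial\cS$, so they converge uniformly. It follows that $\beta$ is a.s.\ defined and continuous on $\cR$, and that the \emph{limit set} $\Lambda=\beta(\cR)$ is compact.

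Choose $r$, depending only on the hyperbolicity constant, with the following property. For all $x\in\cS$ and $\xi\in\partial\cS$, every geodesic $[o,x]$ contains a point within distance $r$ both of a geodesic from $o$ to $\xi$ and of a geodesic from $x$ to $\xi$. The \emph{shadow} $O(z)$ is the set of $\xi$ such that some geodesic from $o$ to $\xi$ passes within distance $r$ of $z$. Each $\xi$ belongs to at most $C$ shadows of points of the sphere $S_n=\{z:d(o,z)=n\}$. By (H1),
\begin{equation}\label{shadow}
\kappa^N_\xi(z)\asymp1/g_N(o,z)\qquad\text{for }\xi\in O(z).
\end{equation}

\begin{lemma}\label{linear}
For every finite measure $\mu$ on $\partial\cS$ and every $n$,
\[
J(\mu)\asymp\sum_z\frac{\mu(O(z))^2}{g(o,z)},\qquad\sum_{x\in S_n}g(o,x)h_\mu(x)\le C|\mu| .
\]
\end{lemma}

\begin{proof}
Put $b(z)=\mu(O(z))/g(o,z)$. By \eqref{shadow}, $h_\mu\ge cb$, which gives the lower bound on $J$. Given $x$ and $\xi$, take $z\in[o,x]$ as in the choice of $r$. Then $\xi\in O(z)$ and $\kappa_\xi(x)\le Cg(x,z)\kappa_\xi(z)\le Cg(x,z)/g(o,z)$. Hence
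\[
h_\mu(x)\le C\sum_{z\in[o,x]}g(x,z)b(z).
\]
By Cauchy--Schwarz and \eqref{decay}, the same inequality holds with $h_\mu^2$ and $b^2$. Multiplying by $g(o,x)\le Cg(o,z)g(z,x)$, we get for $i=1,2$
\[
g(o,x)h_\mu(x)^i\le C\sum_{z\in[o,x]}g(o,z)b(z)^i\,g(z,x)g(x,z).
\]
For $i=2$, sum over all $x$ and use \eqref{decay}. For $i=1$, sum over $x\in S_n$ and use \eqref{decay} together with $\sum_{z\in S_j}\mu(O(z))\le C|\mu|$.
\end{proof}

Let $\bm s$ be a solution and $u=\bm1-\bm s$. Lemma~\ref{flow} with $w(p)=u_{\bar p}$ gives a matrix $N_{xy}=M_{xy}a(x,y)$ such that $Nu=u$ and $M/(1+K)\le N\le M$. So $u$ satisfies the Harnack inequality, and $\ell_u(x,y)\asymp u_x$. Consequently
\begin{equation}\label{kill}
\Gamma_{\bm s}=\Big\{\gamma:\sum_nu_{\gamma_n}=\infty\Big\},\qquad\sum_y(M-N)_{xy}\ge cu_x .
\end{equation}
The main step is to show that a square-integrable martingale captures a fixed fraction of every solution.

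\begin{lemma}\label{key}
For every solution $\bm s$ and every base point $o$, there is a harmonic function $h$ with
\[
h(o)\ge cu_o,\qquad\sum_xg(o,x)h(x)^2\le Cu_o,\qquad Y^h\le W\ \text{ a.s.\ under every }\Pb_x .
\]
\end{lemma}

\begin{proof}
We may assume $u\ne0$, so that $u>0$ everywhere. Write $u=\int\kappa^N_\xi\,\mu(d\xi)$, so that $|\mu|=u_o$. We use the same measure for $M$, and put $f=h_\mu$. By \eqref{shadow},
\begin{equation}\label{mass}
\mu(O(z))\le Cg_N(o,z)u_z .
\end{equation}
Iterate the identity $\kappa_\xi=N\kappa_\xi+(M-N)\kappa_\xi$. Using \eqref{kill} and the Harnack inequality, and then \eqref{shadow} and \eqref{mass}, we find for every $\xi$
\[
1=\kappa_\xi(o)\ge c\sum_zg_N(o,z)u_z\kappa_\xi(z)\ge c\sum_{z:\,\xi\in O(z)}\frac{\mu(O(z))}{g(o,z)} .
\]
Integrating with respect to $\mu$ and applying Lemma~\ref{linear} gives $J(\mu)\le Cu_o$.

Call $x$ \emph{heavy} if $u_x\ge2\eta f(x)$, where $\eta>0$ is a constant. If $x$ is not heavy, \eqref{mass} gives $\mu(O(x))\le C\eta g(o,x)f(x)$. By Lemma~\ref{linear} we can fix $\eta$ so that, for each $n$, the shadows of the non-heavy points of $S_n$ have total mass at most $u_o/2$. For $\xi$ outside these shadows, a geodesic from $o$ to $\xi$ meets $S_n$ at a heavy point $x$. The paths from $o$ which visit $x$ have $\Pi^\xi$-measure $\kappa_\xi(x)g(o,x)/g(x,x)\ge c$. So the paths from $o$ which visit a heavy point of $S_n$ have $\Pi^f$-measure at least $cu_o$.

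Let $H$ be the invariant set of paths which visit heavy points infinitely often. By Fatou's lemma, $\Pi^f(\cP_o\cap H)\ge cu_o$. The measure $\eta\Pi^f|_H$ is conformal, so it equals $\Pi^h$ for a harmonic function $h\le\eta f$. This function has the first two properties.

Under $\Pi^f$ restricted to $\cP_x$, the sequence $\rho(\gamma|n)u_{\gamma_n}/f(\gamma_n)$ is a non-negative martingale. Outside $\Gamma_{\bm s}$, the factor $\rho(\gamma|n)$ decreases to a limit which is at least $e^{-L(\gamma)}>0$. So $u_{\gamma_n}/f(\gamma_n)$ converges for $\Pi^f$-a.e.\ $\gamma\notin\Gamma_{\bm s}$, and the limit is at least $2\eta$ on $H$. Up to a null set, $H\setminus\Gamma_{\bm s}$ is therefore the increasing union of the sets
\[
H_m=\{\gamma\in H\setminus\Gamma_{\bm s}:u_{\gamma_n}\ge\eta f(\gamma_n)\text{ for all }n\ge m\}.
\]
The measure $\nu_m=\Pi^h|_{H_m}$ satisfies $\nu_m^\circ(p)\le u_{\bar p}\le-\log s_{\bar p}$ for $|p|\ge m$. Hence $Y^{\nu_m}\le W$. On $\{W<\infty\}$ we have $\cR\cap\Gamma_{\bm s}=\emptyset$, so \eqref{restr} gives $Y^h=\lim_mY^{\nu_m}\le W$.
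\end{proof}

A \emph{boundary trace} is a pair $(E,\mu)$, where $E\subseteq\partial\cS$ is quasi-closed and $\mu$ is a measure on $\partial\cS$ which is smooth off $E$. These terms are understood as in Definitions~\ref{defcap} and~\ref{deftrace}, with $(\partial\cS,\capa)$ in place of $(\cP_x,\Capa_x)$, and $E$ is taken up to sets of zero capacity. No invariance or conformality condition remains.

\begin{theorem}\label{hyp}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{itemize}
\item[(i)] $\Pb_o(\Lambda\cap E\ne\emptyset)\asymp\capa(E)$ for all Borel $E\subseteq\partial\cS$. In particular $1-q_o\asymp\capa(\partial\cS)$, and $\bm q\ne\bm1$ if and only if some positive harmonic function satisfies $\sum_xg(o,x)h(x)^2<\infty$.
\item[(ii)] Every solution of \eqref{fp} has the form $s_x=\E_x\exp(-\sum_{j\ge1}Y^{h_j})$, where each $h_j$ is harmonic and $\sum_xg(o,x)h_j(x)^2<\infty$.
\item[(iii)] The formula $s_x=\E_x[\exp(-Y^\mu);\ \Lambda\cap E=\emptyset]$ defines a bijection from the boundary traces onto the solutions of \eqref{fp}.
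\end{itemize}
\end{theorem}

\begin{proof}
For a solution $\bm s$, let $\cH(\bm s)$ be the set of measures $\mu$ with $J(\mu)<\infty$ and $Y^\mu\le W$ a.s. By Theorem~\ref{main}, the last condition means that $\Pi^\mu\le\Pi_{\bm s}$ outside $\Gamma_{\bm s}$.

\textbf{Proof of \emph{(i)}.} The lower bound follows from \eqref{IJ} and Lemma~\ref{cap}. For the upper bound, (F1) allows us to take $E$ compact. Then $(\beta^{-1}E,0)$ is a trace, with solution $s^E_x=\Pb_x(\Lambda\cap E=\emptyset)$, and all measures in $\cH(\bm s^E)$ are carried by $E$. Lemma~\ref{key} provides one with $|\mu|\ge c(1-s^E_o)$ and $J(\mu)\le C(1-s^E_o)$. Hence $\capa(E)\ge c(1-s_o^E)$.

\textbf{Proof of \emph{(ii)}.} Since $\Pi^\xi$ is carried by $\beta^{-1}\{\xi\}$, we have $\Pi^{\mu\vee\mu'}=\Pi^\mu\vee\Pi^{\mu'}$. So $\cH(\bm s)$ is closed under maxima. Choose an increasing sequence $\mu_j$ in $\cH(\bm s)$ along which $\E_x\exp(-Y^{\mu_j})$ tends to its infimum over $\cH(\bm s)$, for every $x$. Then $W^*=\lim_jY^{\mu_j}$ is additive, and $Y^\mu\le W^*\le W$ for all $\mu\in\cH(\bm s)$. Let $\bm s^*=\bm1-u^*$ be the corresponding solution. It suffices to show that $\bm s^*=\bm s$.

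Apply Lemma~\ref{key} with base point $x$. By \eqref{IJ}, for a small constant $t\in(0,1)$,
\[
u^*_x\ge\E_x\big[1-e^{-tY^h}\big]\ge th(x)-t^2\E_x(Y^h)^2\ge cu_x .
\]
Thus $cu\le u^*\le u$, and \eqref{kill} gives $\Gamma_{\bm s^*}=\Gamma_{\bm s}$. Suppose $W_v<\infty$. From \eqref{W} and $-\log s\le u/s$ we get $W_w\le Ce^{W_v}W^*_w$ for all descendants $w$ of $v$. Hence $\cW\ll\cW^*$, and so $\Pi_{\bm s}\ll\Pi_{\bm s^*}$. On the regular rays $\cW^*$ is the increasing limit of $\hat\Pi^{\mu_j}$, so $\Pi_{\bm s^*}=\lim_j\Pi^{\mu_j}$ outside $\Gamma_{\bm s}$.

Put $E=\{\xi:\Pi^\xi(\cP\setminus\Gamma_{\bm s})=0\}$. By minimality, $\Pi^\xi(\Gamma_{\bm s})=0$ for $\xi\notin E$. Let $\lambda$ be a finite measure with the same null sets as $\sum_j\mu_j|_{E^c}$. We have shown that $\Pi_{\bm s}\ll\Pi^\lambda$. Both measures are conformal and $\sigma$-finite, so the density is a.e.\ finite and invariant under the shift. It is therefore a function of $\beta(\gamma)$. This means that
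\begin{equation}\label{Pimu}
\Pi_{\bm s}=\Pi^\mu\quad\text{for a $\sigma$-finite measure }\mu\ll\lambda .
\end{equation}
The measures $\mu\wedge j\mu_j$ belong to $\cH(\bm s)$ and increase to $\mu$. Hence $Y^\mu\le W^*$, which gives $\Pi_{\bm s}\le\Pi_{\bm s^*}$. By Theorem~\ref{main}, $\bm s\ge\bm s^*$, and so $\bm s=\bm s^*$.

\textbf{Proof of \emph{(iii)}.} Let $\bm s$ be a solution, with $E$ and $\mu$ as above. We claim that $\Gamma_{\bm s}$ and $\beta^{-1}E$ differ by a polar set. Apply (F1) first to $\cR$, and then to $\beta(\cR\cap F')$ for compact $F'\subseteq\cP$. This reduces the claim to two statements about compact sets $F\subseteq\partial\cS$.
\begin{itemize}
\item If $F\subseteq E$, then $\beta^{-1}F\setminus\Gamma_{\bm s}$ is polar. Indeed, each $\mu'\in\cH(\bm s^F)$ is carried by $E$. So $\Pi^{\mu'}$ vanishes outside $\Gamma_{\bm s}$, and $\mu'\in\cH(\bm s)$. By (ii), $\bm s^F\ge\bm s$, and Theorem~\ref{main} applies.
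\item If $F\subseteq E^c$, then $B=\Gamma_{\bm s}\cap\beta^{-1}F$ is polar. Otherwise $(B,0)$ is the trace of a solution other than $\bm1$. Lemma~\ref{key} then gives $\mu'\ne0$ such that $\Pi^{\mu'}$ is carried by $B$. But $\Pi^\xi(B)=0$ for every $\xi$.
\end{itemize}
With \eqref{Pimu}, the trace of $\bm s$ is therefore $(\beta^{-1}E,\Pi^\mu)$, and the formula in (iii) holds.

We check that $(E,\mu)$ is a boundary trace. The set $\Lambda\cap E=\beta(\cR\cap\Gamma_{\bm s})$ is a.s.\ compact, so $E$ is quasi-closed by (F2) and (i). By (i), the measure $\mu=\Pi_{\bm s}(\cP_o\cap\beta^{-1}\,\cdot\,)$ vanishes on sets of zero capacity. For compact $F\subseteq E^c$, let
\[
F_k=\{\xi\in F:\Pi^\xi(\cP_o\cap B_k)\ge1/2\}.
\]
Then $\mu(F_k)\le2\Pi_{\bm s}(\cP_o\cap B_k)<\infty$. If $\mu'$ is a probability measure on $F\setminus F_k$, the restriction of $\Pi^{\mu'}$ to $\cP_o\setminus B_k$ has mass at least $1/2$ and energy at most $CJ(\mu')$. Hence
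\[
\capa(F\setminus F_k)\le C\Capa_o(\beta^{-1}F\setminus B_k)\le C\,\Pb_o(\cR\cap\beta^{-1}F\not\subseteq B_k),
\]
which tends to zero by \eqref{nest}. So $\mu$ is smooth off $E$.

Conversely, let $(E,\mu)$ be a boundary trace. We show that $(\beta^{-1}E,\Pi^\mu)$ is a trace. By irreducibility and (i), for each $x$ there is $C_x$ such that, for all Borel $E'\subseteq\partial\cS$,
\begin{equation}\label{Cx}
\Pb_x(\Lambda\cap E'\ne\emptyset)\le C_x\capa(E'),\qquad\Pi^\mu(\cP_x\cap\beta^{-1}E')\le C_x\mu(E').
\end{equation}
It follows that $\Pi^\mu$ is $\sigma$-finite, and that $\Lambda\cap E$ is a.s.\ closed. Hence $\beta^{-1}E$ is quasi-closed. If $B\subseteq\cP$ is polar, the set $\{\xi:\Pi^\xi(B)>0\}$ carries no non-zero $\mu'$ with $J(\mu')<\infty$, because $\Pi^{\mu'}$ would be diffuse. This set is thus $\mu$-null, and $\Pi^\mu$ is diffuse. Finally, let $F\subseteq\cP_x\setminus\beta^{-1}E$ be compact. Apply (F2) to $\beta(\cR\cap F)\subseteq E^c$, and then use the smoothness of $\mu$ and \eqref{Cx}. We obtain $E'$ with $\mu(E')<\infty$ and $\Pb_x(\cR\cap F\subseteq\beta^{-1}E')>1-\varepsilon$. The set $F\cap\beta^{-1}E'$ satisfies Definition~\ref{deftrace}(ii).

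The trace $(\beta^{-1}E,\Pi^\mu)$ determines $\mu$, and by (i) it determines $E$ up to a set of zero capacity. Theorem~\ref{main} completes the proof.
\end{proof}

Example 1 satisfies every hypothesis of Theorem~\ref{hyp} except $\|M\|<1$, and conclusion (ii) fails for it. So the norm condition cannot simply be dropped. The case of a symmetric matrix with $\|M\|=1$ is covered by Theorem~\ref{main}, but we have not determined whether its traces come from the boundary.

\section{Examples}\label{sec:ex}

\noindent\textbf{Example 2 (A limit of finite-type approximations).} In Example 1 of \cite{BDH}, $G_1(\bm s)=as_2+1-a$ and $G_i(\bm s)=s_{i+1}\exp\{b^{i-1}(s_1-1)\}$ for $i\ge2$, where $0<a,b<1$. Assumption~\ref{A1} holds by the Jensen criterion. Suppose $ab\le1-b$, so that type 1 appears finitely often a.s. The number $n(T)$ of rays is then finite.

The eventually increasing paths form a countable set whose complement is polar. None of them is polar, and any two have a common tail. Hence a trace is either $(\cP,0)$, or has $\Gamma=\emptyset$ and $\Pi(\{\gamma\})=t\lim_nM(\gamma|n)$ on this set, for some $t\ge0$. In the second case $Y^\Pi=t\,n(T)$. The solutions are thus exactly the vectors $\E_xz^{n(T)}$ with $z\in[0,1]$. The number of seeds in \cite{BDH} equals $n(T)$ at all high truncation levels. So the limit $\bar{\bm q}$ found there under replacement by type 1 is the member of this family with $z=\bar q_1$.

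\medskip\noindent\textbf{Example 3 (The regular tree).} Let $\cS$ be the tree of degree $D\ge3$. Suppose that the litter size has a fixed law with mean $m$ and finite variance, and that children are placed at independent uniformly chosen neighbours. Assumptions~\ref{A1} and~\ref{A2} hold for $1<m<D/(2\sqrt{D-1})$. Here $g(o,z)=g(o,o)\varphi^{d(o,z)}$, where $\varphi<1$ is the smaller root of $m(D-1)\varphi^2-D\varphi+m=0$. Lemma~\ref{linear} with $r=0$ gives
\[
J(\mu)\asymp\iint\varphi^{-|\xi\wedge\xi'|}\,\mu(d\xi)\,\mu(d\xi'),
\]
where $|\xi\wedge\xi'|$ is the length of the common part of the geodesics from $o$ to $\xi$ and to $\xi'$. So $\capa$ is comparable to a Riesz capacity on the space of ends. By Theorem~\ref{hyp}, the solutions of \eqref{fp} are parametrised by a quasi-closed set of ends together with a measure which is smooth off that set. All the extinction probability vectors $\bm q(U)$, including those studied in \cite{BZ20}, have $\mu=0$.

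\end{document}
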